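\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace,algorithm,algpseudocode,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\maxconv}{\textsc{MaxConv}\xspace}
\newcommand{\minconv}{\textsc{MinConv}\xspace}
\newcommand{\knap}{\textsc{0/1 Knapsack}\xspace}
\newcommand{\uknap}{\textsc{Unbounded Knapsack}\xspace}
\newcommand{\bknap}{\textsc{Bounded Knapsack}\xspace}
\newcommand{\sknap}{\textsc{Signed Knapsack}\xspace}
\newcommand{\hknap}{\textsc{Hinted Knapsack}\xspace}
\newcommand{\win}{$^{\mathrm{win}}$\xspace}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
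#1\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\par\medskip}

\title{On knapsack problems with the same exponent as $(\min,+)$-convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cygan, Mucha, W\k{e}grzycki and W\l{}odarczyk proved that $(\min,+)$-convolution has a truly subquadratic algorithm if and only if knapsack has one in terms of the number of items $n$ and the capacity $t$. Such algorithms are now known to exist, so what matters is how much of the saving a reduction retains. For the smaller parameter $w$, the largest item weight, the best known reduction is due to Zhou. It turns a convolution exponent $\rho<2$ into a strictly larger knapsack exponent.

We remove this loss for every $\rho>7/4$, a range that contains all currently known exponents. If convolution takes time $T(n)$, then 0/1 and bounded knapsack take randomized time $\Ot(n+T(w)+w^{7/4+\eps})$. The same bound holds with the largest value in place of $w$. Our algorithm answers $w+1$ consecutive capacities at once, and in this form knapsack and convolution admit exactly the same exponents above $7/4$. Along the way, we solve bounded knapsack with $D$ distinct weights in time $\Ot(n+D^{3/2}w)$, without using convolution.
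\end{abstract}

\section{Introduction}

\subsection{From hardness to algorithms}

A fine-grained reduction can be read in two directions. While a problem is believed to be hard, the reduction spreads this belief to other problems, and the precise exponents are of little concern. Once the problem is solved faster, the reduction becomes an algorithm, and every loss in the exponent shows up in a running time.

This has just happened to $(\min,+)$-convolution, or \minconv. The main theorem of Cygan et al.~\cite{CMWW} says that five problems either all have truly subquadratic algorithms or none does. They are the convolution itself, two of its decision versions, \uknap and \knap. The size of a knapsack instance is measured there by $n+t$, the number of items plus the capacity. Some of these results were obtained independently by K\"unnemann et al.~\cite{KPS}. Alman and Vassilevska Williams~\cite{AV} have now given a truly subquadratic algorithm for \minconv on integers of polynomial magnitude. For such inputs all five statements are true, and the remaining question is how their exponents are related.

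\subsection{Knapsack with small weights}

The capacity is a generous measure of size. The largest weight $w$ is at most $t$ and can be far smaller. A long line of work led to $\Ot(n+w^2)$ algorithms~\cite{Bri24,Jin}, which do not become faster when convolution does. Zhou~\cite{Zhou} recently broke the quadratic bound in $w$, but retained only a part of the saving of the convolution algorithm.

In this paper we show that all of the saving can be retained, as long as the exponent stays above $7/4$. The reason is that only a small part of the problem needs convolution. A polylogarithmic number of convolutions of length $w$ narrow the choice of weights down to about $\sqrt w$ candidates. The rest is done by a dynamic program that is polynomially faster than any known convolution algorithm.

\section{Problem definitions and known results}

\subsection{\minconv}

\defproblem{\maxconv}{Integer sequences $(a[i])_{i=0}^{n-1}$ and $(b[i])_{i=0}^{n-1}$}{Compute $c[k]=\max_{i+j=k}(a[i]+b[j])$ for $k=0,\dots,n-1$}

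\noindent Negating the input turns this problem into \minconv, and we switch between the two freely. For integers of polynomial magnitude, the exponent obtained from~\cite{AV} is $1.9996$. Zhou~\cite{Zhou} derives the exponent $\rho_0=1.9601397040925$ from a later 3SUM algorithm of Wang.

\subsection{\textsc{Knapsack}}

\defproblem{\bknap}{$n$ items with positive integer weights $w_i$, values $v_i$ and multiplicities $u_i$ (written in binary), and a capacity $t$}{Maximize $\sum_i v_ix_i$ over integers $0\le x_i\le u_i$ with $\sum_i w_ix_i\le t$}

\noindent The cases $u_i=1$ and $u_i=t$ are \knap and \uknap. We write $w=\max_i w_i$ and $v_{\max}=\max_i v_i$. The \emph{window version} of each problem, marked with the superscript ``win'', asks for the optimal value for every nonnegative integer capacity in $[t-w,t]$.

Suppose that \maxconv takes time $T(n)$. Then \knap takes time $\Ot(n+T(t))$~\cite{CMWW}, and Chan~\cite{Chan} made this reduction deterministic. For \uknap one can replace $T(t)$ with $T(w)$~\cite{AT}; see also~\cite{DMZ}. These results for \uknap depend on the unlimited supply of each item.

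With limited supply, the best combinatorial bounds are $\Ot(n+w^2)$, due to Bringmann~\cite{Bri24} and Jin~\cite{Jin} and simplified by Vaughn~\cite{Vaughn}, and $\Ot(n^{3/2}w)$ for \knap, due to He and Xu~\cite{HX}.

The work closest to ours is that of Zhou~\cite{Zhou}, which builds on the lattice framework of Chen, Mao and Zhang~\cite{CMZ}. For $T(n)=\Ot(n^\rho)$ with $1<\rho<2$, it solves \bknap in randomized time $\Ot(n+\min(w,v_{\max})^{f(\rho)+\eps})$, where
\[
f(\rho)=\frac{4(3-\rho)}{8-3\rho}=\rho+\frac{3(2-\rho)^2}{8-3\rho}.
\]
A separate choice of parameters for $\rho=\rho_0$ gives the exponent $1.961$.

\section{Summary of new results}

\begin{theorem}\label{thm:main}
For every $\rho>7/4$, the following statements are equivalent for randomized algorithms:
\begin{enumerate}
\item \maxconv can be solved in time $\Ot(n^\rho)$.
\item \uknap\win can be solved in time $\Ot(n+w^\rho)$.
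\item \knap\win can be solved in time $\Ot(n+w^\rho)$.
\item \bknap\win can be solved in time $\Ot(n+w^\rho)$.
\end{enumerate}
\end{theorem}

Statement 4 contains statements 2 and 3. Each of these implies statement 1 by a simple gadget (Theorem~\ref{thm:converse}). Our contribution is the implication from 1 to 4, which we prove in a stronger form.

\begin{theorem}[\bknap $\to$ \maxconv]\label{thm:reduction}
Fix $\eps>0$. If \maxconv can be solved in time $T(n)$, then \bknap\win can be solved in randomized time
\[
\Ot\big(n+T(w)+w^{7/4+\eps}\big).
\]
For a single capacity, an optimal solution can be found within this time, and also within the same bound with $v_{\max}$ in place of $w$.
\end{theorem}

Since $f(\rho)>\rho$, $f$ is increasing and $f(8/5)=7/4$, this improves on Zhou's theorem for every $8/5<\rho<2$. For $\rho>7/4$ the exponent for the window version cannot be lowered without improving convolution itself.

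\begin{corollary}
Let $d=\min(w,v_{\max})$. If all input integers are polynomial in $n+d$, then \bknap can be solved in randomized time $\Ot(n+d^{\rho_0})\le\Ot(n+d^{1.9602})$.
\end{corollary}
\begin{proof}
If $d\le\sqrt n$, use Theorem~\ref{thm:reduction} with the naive convolution algorithm. Otherwise, all numbers passed to the convolution algorithm are polynomial in $d$, so the exponent $\rho_0$ applies.
\end{proof}

The combinatorial part of the reduction also extends the bound of He and Xu from items to distinct weights, with arbitrary multiplicities.

\begin{theorem}\label{thm:distinct}
\bknap\win with $D$ distinct weights can be solved in randomized time $\Ot(n+D^{3/2}w)$.
\end{theorem}

Section~\ref{sec:main} reduces the problem to correcting the greedy solution. Section~\ref{sec:hinted} finds the correction in time $\Ot(n+\Delta^{3/2}w)$, provided that we are given \emph{hints}, which are sets of $\Delta$ weights that may occur in it. The main new step there is to combine dynamic programming tables through the Loomis--Whitney inequality, so that large multiplicities cost only logarithmic factors. Section~\ref{sec:hints} computes hints with $\Delta\approx\sqrt w$. It shows that, within each of a few groups, the weights of an optimal correction form a clique in a graph with about $w$ edges, and that convolution can list the edges we need.

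\section{Preliminaries}

The notation $\Ot$ hides factors polylogarithmic in $n$ and in the input numbers, with exponents that may depend on $\eps$. As in~\cite{CMWW}, the function $T$ also hides factors polylogarithmic in the entries. We simulate infinite entries by large numbers. A convolution of length $\Ot(w)$ splits into polylogarithmically many convolutions of length $w$. If the convolution algorithm is randomized, we repeat each call and take the majority answer.

Apart from the definition of the window, $w$ serves only as an upper bound on the weights, so we assume that it exceeds a sufficiently large constant. An event holds \emph{with high probability} (w.h.p.) if it fails with probability at most $w^{-C}$, where the constant $C$ is ours to choose. Union bounds over $w^{\Oh(1)}$ events are left implicit. A run is aborted if a size bound that holds w.h.p.\ is violated. We bound expected running times. Since our algorithms return explicit feasible solutions, cutting off long runs and repeating gives worst-case bounds and any inverse polynomial error probability.

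For a multiset $Y$ of integers, $\Sigma Y$ is its sum. Logarithms are binary, except for $\ln$. We use two classical theorems.

\begin{theorem}[Erd\H{o}s and Graham~\cite{EG}]\label{thm:EG}
Let $m\ge2$ and let $0<s_1<\dots<s_m$ be integers with greatest common divisor $1$. Every integer that is at least $2s_m^2/m$ is a sum of numbers $s_i$, with repetitions allowed.
\end{theorem}

\begin{theorem}[Loomis and Whitney~\cite{LW}]\label{thm:LW}
Let $F$ be a finite set of $p$-tuples, $p\ge 2$, and let $F_i$ be the set obtained by deleting the $i$-th coordinate from each tuple. Then $|F|^{p-1}\le\prod_{i=1}^p|F_i|$.
\end{theorem}

\section{Basic reductions}\label{sec:main}

The reductions in this section are standard. Gadgets like the first one appear in~\cite{CMWW,KPS}.

\begin{theorem}[\maxconv $\to$ \textsc{Knapsack}\win]\label{thm:converse}
\maxconv of length $m$ reduces in linear time to one instance of \knap\win, or of \uknap\win, with $n=2m$ and $w<5m$.
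\end{theorem}
\begin{proof}
Add the same linear function of the index to $a$ and $b$ to make them nonnegative and nondecreasing. This changes each output by a known amount. Let $M$ be more than twice the largest entry. Create light items with weight $2m+i$ and value $M+a[i]$, and heavy items with weight $4m+j$ and value $4M+b[j]$. Set $t=7m-1$.

For $0\le k<m$, the capacity $6m+k$ lies in the window. A solution for it either has at most three light items and no heavy one, or has one heavy item and at most one light one. Only a light item together with a heavy one reaches the value $5M$. Hence the optimum is $5M+\max_{i+j\le k}(a[i]+b[j])$. By monotonicity, the maximum is attained with $i+j=k$.
\end{proof}

In the other direction, we pass to the problem of correcting the greedy solution, following~\cite{EW,PRW}.

\defproblem{\sknap}{A set $A\subseteq[-w,w]\setminus\{0\}$ of integers, called \emph{types}. For each $a\in A$, a list of at most $4w$ \emph{copies} with integer costs $0\le c(a,1)\le c(a,2)\le\cdots$. The lists are given as $n$ runs of equal costs in total.}{For each integer $\tau\in[-2w,2w]$, find a cheapest solution of weight $\tau$, if one exists}

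\noindent Here a \emph{solution} is a vector $x$ that takes the first $x_a$ copies of each type $a$. Its weight is $\sum_a ax_a$ and its cost is $\sum_a\sum_{j\le x_a}c(a,j)$. Solutions are stored as sparse vectors.

\begin{lemma}[\bknap $\to$ \sknap]\label{lem:signed}
\bknap\win reduces in time $\Ot(n+w)$ to \sknap with the same $w$, $\Oh(n)$ runs and at most $2D$ types. For a single capacity, there is also such a reduction with $v_{\max}$ in place of $w$.
\end{lemma}
\begin{proof}
View item $i$ as $u_i$ separate copies, and order the copies by nonincreasing $v_i/w_i$. Let $G$ be the longest prefix of weight at most $t$. Let $\lambda$ be the ratio of the next copy, or $0$ if there is none. Every set $X$ of copies satisfies
\begin{equation}\label{eq:greedy}
v(X)-v(G)=\lambda\big(w(X)-w(G)\big)-\sum_{i\in X\triangle G}|v_i-\lambda w_i|.
\end{equation}
Give a copy the type $-w_i$ if it is in $G$ and the type $w_i$ otherwise. Its cost is $|v_i-\lambda w_i|$, multiplied by the denominator of $\lambda$. By~\eqref{eq:greedy}, the most valuable set of weight $w(G)+\tau$ corresponds to a cheapest solution of weight $\tau$. An optimal set for a capacity $t'\in[t-w,t]$ either contains all copies or weighs more than $t'-w$. Hence only $|\tau|\le2w$ matters.

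For the second claim we may assume $\lambda>0$, since otherwise all copies fit. We use the types $\mp v_i$ and the same costs. By~\eqref{eq:greedy}, a cheapest solution of weight $\tau$ now gives the lightest set of value $v(G)+\tau$. The optimal value lies in $[v(G),v(G)+v_{\max}]$, so it suffices to try these $\tau$.

It remains to shorten the lists. Among the cheapest solutions of weight $\tau$, take one with the fewest copies. No nonempty set of its copies has weight zero. Order the copies as follows. While both signs remain, take a positive copy if the current sum is at most $0$, and a negative one otherwise. Then append the rest. All partial sums, including the empty one, are distinct and lie in $[-2w,2w]$. So there are at most $4w$ copies, and we may keep only the $4w$ cheapest copies of each type.
\end{proof}

The next lemma is the usual isolation argument~\cite{KS}.

\begin{lemma}\label{lem:unique}
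In \sknap we may assume, w.h.p., that all costs are positive, that $c(a,1)<c(a,2)$ whenever both are defined, and that every attainable $\tau\in[-2w,2w]$ has a unique cheapest solution.
\end{lemma}
\begin{proof}
Choose $r_a\in\{1,\dots,w^{C}\}$ independently and uniformly, for a large constant $C$. Replace $c(a,j)$ with $Mc(a,j)+r_a$, and add $1$ if $j\ge2$. Here $M=w^{\Oh(1)}$ exceeds the total of the added terms over all copies, so a cheapest solution for the new costs is also cheapest for the old ones.

Fix $\tau$, a type $a$, and all $r_b$ with $b\ne a$. As a function of $r_a$, the least cost is a minimum of linear functions with slopes in $\{0,\dots,4w\}$, so it has at most $4w$ breakpoints. Two cheapest solutions can differ in coordinate $a$ only if $r_a$ is a breakpoint. A union bound finishes the proof.
\end{proof}

From now on we make these assumptions, and we call the unique cheapest solutions \emph{optima}.

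\section{An algorithm for \hknap}\label{sec:hinted}

We consider a variant in which each solution starts from a \emph{seed} that restricts the types it may use. Hints of this kind come from the witness propagation of Deng, Mao and Zhong~\cite{DMZ} and Jin~\cite{Jin}.

\defproblem{\hknap}{An instance of \sknap and a set of \emph{seeds}. Each seed $z$ has a weight, a cost and a \emph{hint} $H(z)\subseteq A$ with $|H(z)|\le\Delta$. The weights of the seeds are distinct integers in $[-hw,hw]$, where $2\le h\le\mathrm{polylog}(w)$.}{For each $\tau\in[-2w,2w]$, return a solution of weight $\tau$ or nothing. If the cheapest solution $(z,y)$ of weight $\tau$ is unique and $\supp y\subseteq H(z)$, return it.}

\noindent A solution is now a pair $(z,y)$, where $z$ is a seed and $y$ is a solution of \sknap. The weights of $z$ and $y$ add up, and so do their costs. We assume $1\le\Delta\le2w$.

\begin{theorem}\label{thm:hinted}
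\hknap can be solved w.h.p.\ in time $\Ot(n+\Delta^{3/2}w)$.
\end{theorem}

In the analysis we fix a weight $\tau$ whose cheapest solution $(z^*,y^*)$ is unique and satisfies $\supp y^*\subseteq H(z^*)$.

\subsection{Traces and tables}

For a set $S$ of copies, \emph{instance $S$} is obtained by deleting all other copies and keeping all seeds. The \emph{trace} $y|_S$ of a solution $y$ counts, for each type, the copies of $y$ that lie in $S$. These are the first copies of their type in $S$, so $y|_S$ is a solution of instance $S$ that uses exactly them.

\begin{lemma}\label{lem:trace}
For every $S$, the pair $(z^*,y^*|_S)$ is the unique cheapest solution of its weight in instance~$S$.
\end{lemma}
\begin{proof}
Suppose that another pair $(z,u)$ has the same weight and no larger cost. The copies of $u$ lie in $S$, so we can add to them the copies of $y^*$ outside $S$. Passing to the first copies of each type does not increase the cost. Thus $(z,\,y^*-y^*|_S+u)$ is a solution of weight $\tau$ that differs from $(z^*,y^*)$ and costs no more, a contradiction.
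\end{proof}

Set $q=2+\lceil3\log w\rceil$. We build a random chain $S_0\supseteq S_1\supseteq\cdots$, where $S_0$ is the set of all copies. Given $S_\ell$, choose an independent uniform shift $\psi_a\in\{1,\dots,q\}$ for each type $a$. Put the $j$-th copy of $a$ in $S_\ell$ into the \emph{block} $B_{\ell,i}$, where $i\in\{1,\dots,q\}$ and $i\equiv j+\psi_a\pmod q$. Let $S_{\ell+1}=S_\ell\setminus B_{\ell,1}$.

There are at most $8w^2$ copies, and each survives a round with probability $1-1/q$. Hence $S_r=\emptyset$ w.h.p.\ for some $r=\Oh(q\log w)$. Call a set \emph{mixed} if, for some $\ell$, it is obtained from $S_\ell$ by deleting, for each type $a$, the copies of $a$ in a single block $B_{\ell,i(a)}$.

Random choices have been used to keep partial weights small in~\cite{BC,HX}. Because we sample each type evenly, our bound depends on the number of types and not on the number of copies.

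\begin{lemma}\label{lem:window}
There is $L=\Ot(\sqrt\Delta\,w)$ with the following property. If $S$ is one of the sets $S_\ell$, or a mixed set whose indices $\ell$ and $i(a)$ are chosen independently of the shifts, then w.h.p.\ the weight of $(z^*,y^*|_S)$ lies in $[-L,L]$.
\end{lemma}
\begin{proof}
Deleting a block changes a count $m$ into a number that has conditional expectation $(1-1/q)m$ and is within $1$ of it. Suppose that $S$ results from $j$ rounds of deletions, and let $p=(1-1/q)^j$. Then $(y^*|_S)_a$ has expectation $py^*_a$ and differs from it by at most $\sum_{i\ge0}(1-1/q)^i=q$.

These variables are independent for different types, and at most $\Delta$ of them can be nonzero. If $z^*$ has weight $\sigma$, the expected weight of the pair is $(1-p)\sigma+p\tau\in[-hw,hw]$. By Hoeffding's inequality, the deviation from it is $\Oh(qw\sqrt{\Delta\log w})$ w.h.p.
\end{proof}

Let $N=2L+1$. For large $w$ we have $N\le w^3$. A \emph{table for $S$} holds at most one solution $(z,u)$ of instance $S$ for each weight in $[-L,L]$, and each of its entries satisfies $\supp u\subseteq H(z)$. The table is \emph{good} if it contains $(z^*,y^*|_S)$.

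We always form a table from a list of candidates by keeping the cheapest one of each weight in $[-L,L]$. We will do so for $\Ot(w)$ sets, all covered by Lemma~\ref{lem:window}, and we condition on its conclusion for all of them. Then, by Lemma~\ref{lem:trace}, \emph{a table is good whenever the right trace is among the candidates}.

For each of the polylogarithmically many sets $S_\ell$ and $S_\ell\setminus B_{\ell,i}$, we precompute its runs and their prefix sums in time $\Ot(n)$. The cost of the first $m$ copies of a type in such a set can then be found by binary search.

\subsection{Moving sideways}

In the next two lemmas we fix $\ell$ and write $S=S_\ell$ and $B_i=B_{\ell,i}$.

\begin{lemma}[Sweep]\label{lem:sweep}
A table for $S\setminus B_1$ can be turned into a table for $S\setminus B_i$ in expected time $\Ot(N\Delta)$. If the first table is good, so is the second.
\end{lemma}
\begin{proof}
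Go through the types in a uniformly random order. When we reach type $a$, we switch from omitting its copies in $B_1$ to omitting its copies in $B_i$. All intermediate sets are mixed.

Let $\pi_j(m)$ be the number of copies outside $B_j$ among the first $m$ copies of $a$ in $S$. No two consecutive copies lie in $B_1$, so each number has at most two preimages under $\pi_1$. Remove from the table all entries $(z,u)$ with $a\in H(z)$. Then, for each of them, insert the at most two candidates obtained by replacing $u_a$ with an element of $\pi_i(\pi_1^{-1}(u_a))$. The remaining entries have $u_a=0$, so their weights and costs are unaffected. The new trace of $y^*$ is among the candidates, so a good table stays good.

Suppose that $j$ types are still unprocessed. The current table is determined by the earlier choices, and the next type is uniform among these $j$. Hence the expected number of removed entries is at most $N\Delta/j$. Summing over $j$ gives $\Oh(N\Delta\log w)$.

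To find these entries, we store for each type the seeds whose hints contain it, and for each seed a list of its entries. The former lists have total length $\Oh(hw\Delta)$. An entry is represented by its weight, its cost, a pointer to its ancestor in the initial table, and a shared linked list of changed coordinates. Each type is processed only once, so $u_a$ can be read from the ancestor. Thus one replacement takes time $\Ot(1)$. At the end we write out each entry in time $\Ot(\Delta)$.
\end{proof}

\subsection{Moving up}

A trace on $S\setminus B_1$ may have exponentially many extensions to $S$. The $q$ tables together, however, leave only $\Ot(N)$ possibilities in total. The procedure below is a Loomis--Whitney join in the sense of Ngo, Porat, R\'e and Rudra~\cite{NPRR}. A related inequality for sumsets, which also omits one of several parts, is used for Subset Sum by Bringmann, Fischer and Nakos~\cite{BFN}.

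\begin{lemma}[Join]\label{lem:join}
Given tables $\mathcal T_i$ for $S\setminus B_i$, $i=1,\dots,q$, we can compute a table for $S$ in time $\Ot(N\Delta)$. If all $\mathcal T_i$ are good, so is the result.
\end{lemma}
\begin{proof}
For an entry $e=(z,u)\in\mathcal T_i$ and $j\ne i$, let $e^j=(z,u|_{B_j})$. The entry is determined by these $q-1$ coordinates. For $e\in\mathcal T_q$ and $i<q$, let
\[
F_i(e)=\{e'\in\mathcal T_i:\ (e')^j=e^j\text{ for all }j\notin\{i,q\}\}.
\]
Sorting gives pointers to all these sets, and their sizes, in time $\Ot(N\Delta)$.

For each $e=(z,u)\in\mathcal T_q$, choose an index $i<q$ that minimizes $|F_i(e)|$. Every entry of $F_i(e)$ has the form $(z,u')$ with the same seed. For each of them we generate the candidate $(z,\,u+u'|_{B_q})$, which is a solution of instance $S$ supported on $H(z)$.

Suppose that all tables are good and that $e$ is the entry of $\mathcal T_q$ coming from $(z^*,y^*)$. Whichever $i$ is chosen, $F_i(e)$ contains the entry of $\mathcal T_i$ coming from $(z^*,y^*)$. Hence $(z^*,y^*|_S)$ is generated.

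It remains to count the candidates. For $d\ge1$, let $\mathcal T(d)$ be the set of those $e\in\mathcal T_q$ for which $|F_i(e)|\ge d$ for all $i<q$. View it as a set of $(q-1)$-tuples. Deleting coordinate $i$ leaves at most $N/d$ distinct tuples, since distinct tuples correspond to disjoint subsets of $\mathcal T_i$ of size at least $d$. Theorem~\ref{thm:LW} and $q-2\ge\log N$ give
\[
|\mathcal T(d)|\le(N/d)^{(q-1)/(q-2)}\le2N/d.
\]
The number of candidates is therefore $\sum_{d=1}^N|\mathcal T(d)|=\Oh(N\log N)$. Each is evaluated in time $\Ot(\Delta)$.
\end{proof}

\begin{algorithm}[ht]
\caption{\textsc{HintedKnapsack}}\label{alg}
\begin{algorithmic}[1]
\State sample $S_0\supseteq\dots\supseteq S_r$ with their blocks; abort if $S_r\ne\emptyset$
\State $\mathcal T:=\{(z,0): z\text{ is a seed}\}$
\For{$\ell=r-1,\dots,0$}
\State $\mathcal T_1:=\mathcal T$ \Comment{a table for $S_{\ell+1}=S_\ell\setminus B_{\ell,1}$}
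\State $\mathcal T_i:=\textsc{Sweep}(\mathcal T_1,\ell,i)$ for $i=2,\dots,q$
\State $\mathcal T:=\textsc{Join}(\mathcal T_1,\dots,\mathcal T_q)$ \Comment{a table for $S_\ell$}
\EndFor
\State \Return the entries of $\mathcal T$ with weights in $[-2w,2w]$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:hinted}]
Run Algorithm~\ref{alg}. The initial table is good for $S_r=\emptyset$. By Lemmas~\ref{lem:sweep} and~\ref{lem:join}, the final table is good for $S_0$, so it contains $(z^*,y^*)$. There are polylogarithmically many sweeps and joins, and $N\Delta=\Ot(\Delta^{3/2}w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distinct}]
Apply Lemmas~\ref{lem:signed} and~\ref{lem:unique}. Then use Theorem~\ref{thm:hinted} with a single seed of weight $0$, cost $0$ and hint $A$.
\end{proof}

\section{The reduction from \sknap to \maxconv}\label{sec:hints}

Write $c_a=c(a,1)$, and $c(P)=\sum_{a\in P}c_a$ for $P\subseteq A$. Throughout this section, $x$ denotes an optimum and $X=\supp x$. We use two exchange rules.
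\begin{itemize}
\item[(E1)] No nonempty set of copies in $x$ has weight zero.
\item[(E2)] There are no nonempty sets $P\subseteq A\setminus X$ and $Q\subseteq X$ with $\Sigma P=\Sigma Q$ and $c(P)\le c(Q)$.
\end{itemize}
The first holds because costs are positive. If the second failed, we could drop the last copy of each type in $Q$ and add the first copy of each type in $P$. This would give another solution of the same weight and no larger cost.

Assume $\eps\le1$, and set $K=\lceil w^{\eps/2}\rceil\ge2$ and $\Lambda=1+\ln w$. A \emph{class} consists of the types of one sign with absolute values in $(\omega/K,\omega]$, where $\omega=w/K^j$ for an integer $j\ge0$. There are $\Oh(1/\eps)$ nonempty classes. Inside a class we identify types with their absolute values.

\subsection{Counting pairs}

For a set $P$ of integers, let $r_P(\sigma)$ be the number of two-element subsets of $P$ with sum $\sigma$. \emph{Different pairs with the same sum are disjoint.} Define
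\[
E_k(P)=\sum_\sigma\min\{r_P(\sigma),k\}.
\]
The next lemma uses the popular-pairs argument from dense Subset Sum~\cite{BW}, and its proof is close to that of the intersection theorem in~\cite{Vaughn}. The difference is that we need a hypothesis on $E_k(P)$ rather than on $|P|$.

\begin{lemma}\label{lem:equal}
Let $\omega\le w$, let $P\subseteq(\omega/K,\omega]$ be a set of integers, and let $Y$ be a multiset of integers from $[1,w]$. Suppose that, for an integer $k\ge1$ and a real $\mu\ge1$,
\[
E_k(P)\ge10\mu K\Lambda w\qquad\text{and}\qquad\Sigma Y\ge\frac{k\omega}{\mu K}.
\]
Then some nonempty subset of $P$ has the same sum as a sub-multiset of $Y$.
\end{lemma}
\begin{proof}
Let $I_j=\{\sigma:r_P(\sigma)\ge j\}$. We have $E_k(P)=\sum_{j\le\min(k,w)}|I_j|$ and $\sum_{j\le w}1/j\le\Lambda$. So there is $j\le\min(k,w)$ for which $m=|I_j|$ satisfies $jm\ge10\mu Kw$. In particular, $m\ge2$ and $\Sigma Y\ge j\omega/(\mu K)\ge10\omega w/m$.

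The set $I_j$ lies in $(2\omega/K,2\omega]$, so $d=\gcd(I_j)\le2\omega/m$. By Theorem~\ref{thm:EG} applied to $I_j/d$, every multiple of $d$ that is at least $8\omega^2/m$ is a sum of elements of $I_j$.

Among any $d$ elements of $Y$ there is a nonempty subfamily whose sum is divisible by $d$; this sum is at most $dw$. Remove such subfamilies from $Y$ until their total $s$ reaches $8\omega^2/m$. Before that moment, the rest of $Y$ has sum more than $2\omega w/m\ge dw$, so it has at least $d$ elements and we can continue. At the end, $s\le8\omega^2/m+dw\le10\omega w/m$.

Write $s$ as a sum of $g$ elements of $I_j$. Each exceeds $2\omega/K$, so $g\le5Kw/m\le j/2$. Replace these elements one by one with pairs from $P$. Each has at least $j$ disjoint representations, and fewer than $2g\le j$ elements of $P$ have been used earlier, so an unused pair is always available. The union of the chosen pairs has sum $s$.
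\end{proof}

We first recover the known fact that an optimum uses only about $\sqrt w$ types~\cite{CLMZ,Jin}. Let $s_0=\lceil\sqrt{20K\Lambda w}\,\rceil+1$.

\begin{lemma}\label{lem:support}
Every optimum uses fewer than $s_0$ types of each class.
\end{lemma}
\begin{proof}
Suppose that $P\subseteq X$ consists of $s_0$ types of one class, and let $k=\lfloor s_0/2\rfloor$. Then $E_k(P)=\binom{s_0}{2}\ge10K\Lambda w$. Let $Y$ be the multiset of absolute weights of the copies in $x$ that have the opposite sign. The elements of $P$ are distinct, so $\Sigma P\ge\binom{s_0}2\ge4w$. Hence
\[
\Sigma Y\ge\Sigma P-2w\ge\Sigma P/2\ge k\omega/K.
\]
Lemma~\ref{lem:equal} with $\mu=1$ now contradicts (E1).
\end{proof}

\subsection{Splitting into groups}

Earlier algorithms~\cite{CLMZ,Bri24,Jin} also split the items according to their cost per unit of weight. They bound the number of weights in each part, whereas we bound the number of pairs.

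\begin{lemma}\label{lem:groups}
In time $\Ot(w)$ we can partition $A$ into $\Oh(1/\eps^2)$ \emph{groups}, each contained in a class, and give each group $G$ an integer $0\le k_G\le s_0$, so that $E_{k_G}(G)=\Ot(K^2w)$ and $|X\cap G|\le k_G$ for every optimum.
\end{lemma}
\begin{proof}
Let $E^*=125K^2\Lambda w$. Consider one class, sorted by nondecreasing $c_a/|a|$. We maintain a suffix $V$ and an integer $k$ such that $|X\cap V|\le k$ for every optimum. By Lemma~\ref{lem:support}, we can start with the whole class and $k=s_0$.

If $E_{4k}(V)<E^*$, which includes the case $k=0$, then $V$ is the last group and $k_V=k$. Otherwise, let $G$ be the shortest prefix of $V$ with $E_{4k}(G)\ge E^*$. It can be found by binary search, with the FFT used to count pairs. One type adds fewer than $w$ pairs, so $E_{4k}(G)\le E^*+w$. We output $G$ with $k_G=k$ and continue with $V\setminus G$ and $\lfloor k/K\rfloor$. This process ends after $\Oh(1/\eps)$ steps.

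We must show that $|X\cap(V\setminus G)|\le k/K$. Let $g=|G|$. Since $\binom g2\ge E^*$ and $K\ge2$, we have
\[
g\ge\sqrt{2E^*}\ge5\sqrt{20K\Lambda w}\ge4s_0+1\ge4k+1.
\]
Each $r_G(\sigma)$ is at most $g/2$, and therefore
\[
E_{4k}(G)\ge\binom g2\min\Big\{1,\frac{8k}{g}\Big\}=\min\Big\{\frac{g(g-1)}2,\ 4k(g-1)\Big\}\ge2kg.
\]
The set $P=G\setminus X$ arises by deleting at most $k$ types, which destroys at most $kg$ pairs. Thus $E_{4k}(P)\ge E_{4k}(G)/2\ge40K^2\Lambda w$.

Suppose that $Y=X\cap(V\setminus G)$ has more than $k/K$ elements. Then $\Sigma Y\ge k\omega/K^2$. Lemma~\ref{lem:equal}, with $4k$ in place of $k$ and $\mu=4K$, gives nonempty sets $P'\subseteq P$ and $Q\subseteq Y$ with equal sums. Every type of $P'$ precedes every type of $Q$ in the sorted order, so $c(P')\le c(Q)$. This contradicts (E2).
\end{proof}

\subsection{Listing cheap pairs}

This subsection and the next contain all our calls to the convolution algorithm. Define the \emph{key} of a pair $\{a,b\}$ of types as
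\[
(2w^2+1)(c_a+c_b)+a^2+b^2.
\]
The key and the sum $a+b$ together determine the pair. Moreover, a pair with a smaller key has no larger cost.

For $R\subseteq V$, say that $R$ \emph{splits} a pair in $V$ if it contains exactly one of its elements. The key is a sum of two terms, one for each element. Hence a single \minconv of length $\Oh(w)$, between $R$ and $V\setminus R$, finds for every $\sigma$ the split pair with sum $\sigma$ and the least key, if there is one. We call this operation \emph{probing} $R$.

\begin{lemma}\label{lem:round}
Let $G$ be a group, $V\subseteq G$ and $1\le k\le k_G$. In time $\Ot(T(w)+w^{3/2})$ we can compute sets $R\subseteq V'\subseteq V$, and a set $\Gamma[v]\subseteq V$ for each $v\in R$, such that the following holds w.h.p. The sets $V\setminus V'$ and $\Gamma[v]$ have size $\Ot(K\sqrt w)$, and every optimum with $|X\cap V|\le k$ satisfies:
\begin{enumerate}
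\item[(i)] $X\cap V\subseteq\Gamma[v]$ for every $v\in X\cap R$;
\item[(ii)] $|X\cap R|=\Oh(\log w)$;
\item[(iii)] if $|X\cap V'|>k/2$, then $X\cap R\ne\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The graph.} Probe $\Oh(\log w)$ random sets, each containing every element of $V$ independently with probability $1/(4k)$. Let $\theta(\sigma)$ be the largest key returned for the sum $\sigma$, or $\infty$ if some probe returns nothing for it. Let $\Gamma$ be the graph on $V$ whose edges are the pairs $\{a,b\}$ with key less than $\theta(a+b)$. We do not list this graph, but we can test whether a given pair is an edge.

Fix $\sigma$ and order the pairs with this sum by key. They are disjoint, so a probe splits them independently, each with probability between $1/(4k)$ and $1/(2k)$. With probability at least $1/2$, a probe splits none of the first $k$ pairs. Hence w.h.p.\ the first $k$ pairs (or all, if there are fewer) are edges. On the other hand, for a large constant $C$, w.h.p.\ every probe splits one of the first $Ck\log w$ pairs, if that many exist. So $\Gamma$ has $\Oh(k\log w)$ edges with each sum, and its total number of edges is
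\[
\Oh(\log w)\cdot E_k(V)\le\Oh(\log w)\cdot E_{k_G}(G)=\Ot(K^2w).
\]

Suppose that $|X\cap V|\le k$, and take distinct $a,b\in X\cap V$. By (E2), every pair in $V$ with sum $a+b$ and a smaller key meets $X$. These pairs are disjoint from each other and from $\{a,b\}$, so there are at most $k-2$ of them. Thus $\{a,b\}$ is an edge. In other words, \emph{$X\cap V$ is a clique in $\Gamma$}.

\emph{High degrees.} Let $\Delta_0=K\sqrt w$. Estimate the degree of each vertex by testing $\Oh((w/\Delta_0)\log w)$ random partners, and let $V'$ consist of the vertices whose estimate is at most $\Delta_0$. This takes time $\Ot(w^{3/2})$. By the Chernoff bound, w.h.p.\ all vertices in $V'$ have degree at most $2\Delta_0$, and all others have degree at least $\Delta_0/2$. Hence $|V\setminus V'|=\Ot(K^2w/\Delta_0)=\Ot(K\sqrt w)$.

\emph{The sample.} Put each vertex of $V'$ into $R$ independently with probability $\min\{1,(C\log w)/k\}$. Then (ii) and (iii) hold w.h.p. Let $\Gamma[v]$ consist of $v$ and its neighbors. The clique property gives (i), so it remains to list the edges that meet $R$.

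There are $\Oh(k\log w)$ edges with a given sum, and they are disjoint. So w.h.p.\ at most $g=\Oh(\log^2w)$ of them meet $R$. Probe $\Oh(g\log w)$ random subsets of $R$, each containing every element independently with probability $1/(4g)$.

Consider an edge with an endpoint $v\in R$. With probability at least $1/(8g)$, the subset contains $v$ and no other endpoint of an edge with the same sum. Then our edge is the only split edge with this sum. Non-edges with this sum have larger keys, so the probe returns it. Thus w.h.p.\ all edges meeting $R$ are returned, and we discard the returned pairs that are not edges.
\end{proof}

An optimum may use so few types of $V'$ that the sample misses them. In that case the lemma applies to $V'$ with a smaller $k$, which leads to the following iteration.

\begin{lemma}\label{lem:peel}
For a group $G$, in time $\Ot(T(w)+w^{3/2})$ we can compute a set $C_G\subseteq G$, sets $R_0,\dots,R_J\subseteq G$ with $J=\Oh(\log w)$, and sets $\Gamma_j[v]$ for $v\in R_j$, such that the following holds w.h.p. The sets $C_G$ and $\Gamma_j[v]$ have size $\Ot(K\sqrt w)$, and for every optimum there is an index $j$ with
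\[
|X\cap R_j|=\Oh(\log w)\qquad\text{and}\qquad X\cap G\subseteq C_G\cup\bigcup_{v\in X\cap R_j}\Gamma_j[v].
\]
\end{lemma}
\begin{proof}
Let $V_0=G$ and $k_0=k_G$. While $k_j\ge1$, apply Lemma~\ref{lem:round} to $V_j$ and $k_j$. Call the resulting sets $V_{j+1}$, $R_j$ and $\Gamma_j[v]$, and let $k_{j+1}=\lfloor k_j/2\rfloor$. Let $J$ be the first index with $k_J=0$, and set $R_J=\emptyset$ and $C_G=G\setminus V_J$.

By Lemma~\ref{lem:groups}, $|X\cap V_0|\le k_0$. If $|X\cap V_j|\le k_j$ for all $j\le J$, then $X\cap V_J=\emptyset$ and the index $J$ works. Otherwise there is $j<J$ with $|X\cap V_j|\le k_j$ and $|X\cap V_{j+1}|>k_{j+1}$. The latter count is an integer, so it exceeds $k_j/2$. By (i)--(iii), the set $X\cap R_j$ is nonempty, has size $\Oh(\log w)$, and each of its elements $v$ satisfies $X\cap V_j\subseteq\Gamma_j[v]$. Finally, $G\setminus V_j\subseteq C_G$.
\end{proof}

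\subsection{Computing the seeds}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
By Lemmas~\ref{lem:signed} and~\ref{lem:unique}, it suffices to find all optima of \sknap. Compute the groups and apply Lemma~\ref{lem:peel} to each of them. Then try all ways of choosing one index $j$ per group. There are $(\log w)^{\Oh(1/\eps^2)}$ choices. For each $\tau$ we return the cheapest solution found over all of them.

Fix a choice. Let $R$ be the union of the chosen sets $R_j$, and write $\Gamma[v]$ for the corresponding neighborhoods. For $Z\subseteq R$, define
\[
H(Z)=\bigcup_GC_G\ \cup\ \bigcup_{v\in Z}\Gamma[v].
\]
By Lemma~\ref{lem:peel}, there is a bound $b=\Oh(\log w)$ such that, for each optimum $x$, some choice makes $Z^*=X\cap R$ satisfy $|Z^*|\le b$ and $X\subseteq H(Z^*)$.

We compute the seeds by color coding~\cite{AYZ}, as in~\cite{Bri17,CMWW}. Partition $R$ randomly into $b^2$ parts. With $b^2$ convolutions of length $\Oh(b^2w)$, find for each weight a cheapest subset of $R$ that takes at most one type from each part, where $Z$ has weight $\Sigma Z$ and cost $c(Z)$. The type chosen in each step can be recovered by encoding it in the low-order digits of its cost. Repeat this $\Oh(\log w)$ times and keep the cheapest set found for each weight. These sets $Z$, with hints $H(Z)$, are the seeds. Each has at most $b^2$ elements, so all hints have size at most $\Delta=\Ot(K\sqrt w)$.

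Delete the first copy of each type in $R$, and apply Theorem~\ref{thm:hinted} to the remaining copies and these seeds. A solution $(Z,y)$ gives the solution $\mathbf 1_Z+y$ of the original instance, with the same weight and no larger cost. The cost drops strictly if $y_a>0$ for some $a\in R\setminus Z$, because $c(a,1)<c(a,2)$.

Let $x$ be the optimum of weight $\tau$, consider the right choice for it, and put $y^*=x-\mathbf 1_{Z^*}$. The pair $(Z^*,y^*)$ has the same cost as $x$. Conversely, suppose that $Z\subseteq R$ and that $(Z,y)$ has weight $\tau$ and costs no more than $x$. Then $\mathbf 1_Z+y=x$ by uniqueness. Also $y_a=0$ for all $a\in R\setminus Z$, by the previous paragraph. Hence $(Z,y)=(Z^*,y^*)$.

A random partition separates the elements of $Z^*$ with probability at least $1/2$. So w.h.p.\ there is a seed $Z$ with $\Sigma Z=\Sigma Z^*$ and $c(Z)\le c(Z^*)$. Applying the last paragraph to $(Z,y^*)$ shows that $Z=Z^*$. Therefore $(Z^*,y^*)$ is the unique cheapest solution of weight $\tau$ in the instance of \hknap. Since $\supp y^*\subseteq X\subseteq H(Z^*)$, it is found w.h.p.

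The total running time is
\[
\Ot\big(n+T(w)+w^{3/2}+(K\sqrt w)^{3/2}w\big)\le\Ot\big(n+T(w)+w^{7/4+\eps}\big).\qedhere
\]
\end{proof}

Taking $\eps<\rho-7/4$ and using Theorem~\ref{thm:converse} completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions and future work}

We have shown that, above the exponent $7/4$, any algorithm for $(\min,+)$-convolution gives an equally fast algorithm for knapsack in terms of the largest weight, and that the converse holds for the window version.

The statement one would like is Theorem~\ref{thm:main} for every $\rho\ge1$, perhaps up to $w^{o(1)}$ factors. We have not proved it, and for $\rho\le8/5$ our bound does not improve on Zhou's. The obstacle is an instance with about $\sqrt w$ types, most of which occur in the optimum. Hints are of no help there, and Theorem~\ref{thm:hinted} takes time about $w^{7/4}$. An $\Ot(n+\Delta w)$ algorithm for \hknap would lower the threshold to $3/2$. It would also solve \knap in time $\Ot(nw)$, and we know of no such algorithm. The recent $\Oh(n+w^{1+o(1)})$ algorithms for Subset Sum~\cite{JM,CMZSS} give some hope for the whole range.

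Two further questions remain. Our reduction is randomized, whereas the reduction in terms of $t$ can be made deterministic~\cite{Chan}. Also, the lossless converse uses the whole window. The reduction of~\cite{CMWW} from \maxconv to a single capacity passes through a decision problem and halves the saving in the exponent, and we do not know whether this loss can be avoided.

\end{document}
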